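\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[A short proof of the low Froude number limit]
{A short proof of the low Froude number limit for the viscous
Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scrobogna proved that the strongly stratified Boussinesq system on $\R^3$ has a
global strong solution when the Froude number is small, for any datum in
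$H^{1/2}$ with square integrable vertical vorticity. He also proved that, up to
linear waves, the solution converges to that of a two-component Navier--Stokes
system. We give a short proof that uses neither Strichartz estimates nor
Littlewood--Paley theory. All the dispersion needed comes from multiplying two
bounds obtained by integration by parts. The proof covers every divergence-free
datum in the critical space $\dot H^{1/2}$, for arbitrary positive viscosity and
diffusivity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equations}
Fix $\nu,\nu'>0$. For a field $U=(u,\rho)=(u^1,u^2,u^3,\rho)$ on $\R^3$ put
\[
U\cdot\nabla=u\cdot\nabla,\qquad
\DD U=(\nu\Delta u,\nu'\Delta\rho),\qquad
\cA U=(0,0,\rho,-u^3).
\]
We call $U$ divergence-free if $\dive u=0$. Let $\PP$ be the orthogonal (Leray)
projector onto such fields, and let $L_\e=-\DD+\e^{-1}\PP\cA$. The Boussinesq
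system with Froude number $\e$ is
\begin{equation}\label{B}
\partial_tU^\e+L_\e U^\e=-\PP(U^\e\cdot\nabla U^\e),\qquad
U^\e(0)=U_0=\PP U_0 .
\end{equation}
The opposite sign convention for $\cA$ amounts to replacing $\rho$ by $-\rho$.

The index $h$ refers to the first two coordinates. Let $\PP_0$ be the orthogonal
projector onto fields $(v^h,0,0)$ with $\dive_hv^h=0$, and let $\QQ=\PP-\PP_0$.
The limit system, for $V=(\bar u^h,0,0)$, is
\begin{equation}\label{V}
\partial_tV-\nu\Delta V=-\PP_0(V\cdot\nabla V),\qquad V(0)=\PP_0U_0 .
\end{equation}
Explicitly,
\[
\PP_0(V\cdot\nabla V)=V\cdot\nabla V+(\nabla_h\bar p,0,0),\qquad
\bar p=(-\Delta_h)^{-1}\dive_h(\bar u^h\cdot\nabla_h\bar u^h).
\]
Applying $\PP$ to this identity gives
$\QQ(V\cdot\nabla V)=\PP(0,0,\partial_3\bar p,0)$. The linear waves are defined by
\begin{equation}\label{W}
\partial_tW^\e+L_\e W^\e=-\PP(0,0,\partial_3\bar p,0)=-\QQ(V\cdot\nabla V),
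\qquad W^\e(0)=\QQ U_0 .
\end{equation}

We write $\|f\|_s=\|(-\Delta)^{s/2}f\|_{L^2}$. In mixed norms the time variable
comes first. For $0<T\le\infty$, let $E_T$ be the space of continuous
$\dot H^{1/2}$-valued functions on $[0,T]$ (on $[0,\infty)$ if $T=\infty$) with
\[
\|Z\|_{E_T}^2=\sup_t\|Z(t)\|_{1/2}^2+\int_0^T\|Z(t)\|_{3/2}^2\,dt<\infty .
\]
The space $E=E_\infty$ is the space $\dot{\mathcal E}^{1/2}$ of \cite{S}. We
measure dispersion in the weaker norm
\[
\|Z\|_*=\|Z\|_{L^4(\R_+;L^6)}+\|\nabla Z\|_{L^2(\R_+;L^3)} .
\]

\begin{theorem}\label{main}
Let $U_0\in\dot H^{1/2}(\R^3)$ be divergence-free. Then \eqref{V} and \eqref{W}
have unique solutions $V$ and $W^\e$ in $E$. There is $\e_0>0$ such that, for
$0<\e<\e_0$, the unique local solution $U^\e$ of \eqref{B} is global and belongs
to $E$. As $\e\to0$,
\begin{equation}\label{conv}
\|U^\e-V-W^\e\|_E\to0 .
\end{equation}
Moreover,
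\begin{equation}\label{conv2}
\|U^\e-V-e^{-tL_\e}\QQ U_0\|_E\to0
\qquad\text{and}\qquad \|U^\e-V\|_*\to0 .
\end{equation}
\end{theorem}

\subsection{Previous results}
The main theorem of Scrobogna \cite{S} is Theorem \ref{main}, without
\eqref{conv2}, under the additional hypotheses
\begin{equation}\label{extra}
U_0\in L^2,\qquad \partial_1u_0^2-\partial_2u_0^1\in L^2 .
\end{equation}
Lee and Takada \cite{LT} proved global existence for small $\e$ when $\nu=\nu'$
and $\PP_0U_0$ is small in $\dot H^{1/2}$. Charve proved that \eqref{V} is
globally well posed in $H^{1/2+\delta}$ for $\delta>0$ \cite{C1}. In \cite{C2} he
obtained global strong solutions of \eqref{B} with explicit convergence rates.
That result allows waves of size $\e^{-\gamma}$ and an additional temperature
profile depending on $x_3$. It assumes that the three-dimensional part of the
datum has finite energy and subcritical regularity. For the inviscid problem, see
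Widmayer \cite{Wi} and Takada \cite{T}.

All these viscous results rest on Strichartz estimates. The proof in \cite{S} is
the simplest earlier proof of the theorem that I know. It diagonalizes $L_\e$ with
non-orthogonal, $\e$-dependent projectors on a truncated frequency region. It then
estimates the kernel of the semigroup and deduces Strichartz estimates by the
$TT^*$ method. The limit system is treated with Bony's decomposition and
anisotropic Lebesgue spaces. Finally, two truncation parameters are carried
through the nonlinear bootstrap and removed at the end.

\subsection{What is new}
The main contribution is the proof. Its tools are Plancherel's theorem, the
inequalities of H\"older, Sobolev and Gronwall, and the contraction principle.
There are three simplifications.

\begin{enumerate}
\item The nonlinear argument needs only the qualitative fact $\|W^\e\|_*\to0$.
This fact can be checked on a dense set of data and at each fixed time. No
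Strichartz estimate is needed, and no frequency cutoff enters the bootstrap.
\item The phase $|\xi_h|/|\xi|$ is constant along rays, so a wave packet is
$O((1+|x|)^{-1})$ uniformly in the fast time $\tau$. One integration by parts
shows that it is also $O((1+|x|)/|\tau|)$. The product of the two bounds gives
uniform decay.
\item The nonlinearity of \eqref{V} contains only horizontal derivatives, which
the vorticity controls in $L^2$. As a result, a single Gronwall estimate gives
uniqueness, the global bound for $V$, and the convergence.
\end{enumerate}

The statement is also stronger than that of \cite{S}. Both hypotheses
\eqref{extra} are removed, which to my knowledge is new, and \eqref{conv2} shows
that the force in \eqref{W} can be dropped. Unlike \cite{C2}, we give no rate of
convergence.

The general scheme, a perturbation of the limit flow plus linear waves, is that of
Chemin, Desjardins, Gallagher and Grenier \cite{CDGG}. The use of forced waves
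goes back to Charve \cite{C0}, and the vorticity bound for \eqref{V} is used in
\cite{S}. Other borrowed ideas are credited where they occur.

\begin{remark}[on the statement in \cite{S}]
The datum $\QQ U_0=(1-\PP_0)U_0$ is written there as
$(\PP_{+,\e}+\PP_{-,\e})U_0$. In the arXiv statement, the force in \eqref{W} is
printed without $\PP$. The projector has to be understood: the waves in the proof
in \cite{S} are divergence-free, and \cite{C1} quotes the theorem with $\PP$.
Without it, $(1-\PP)W^\e$ would solve an $\e$-independent heat equation with force
$-(\nabla\Delta^{-1}\partial_3^2\bar p,0)$. Since $U^\e-V$ is divergence-free,
\eqref{conv} could then hold only if $\bar p=0$, in which case the two readings
agree.
\end{remark}

\section{The energy estimate and local solutions}

This section is the classical Fujita--Kato theory \cite{FK,CDGG}, included for
completeness. Put $\mu=\min(\nu,\nu')$. Constants $C$ depend only on $\nu$ and
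$\nu'$, unless a subscript indicates otherwise. The projectors $\PP,\PP_0,\QQ$ are
Fourier multipliers of norm one on each $\dot H^s$. We use the Sobolev embeddings
\[
\dot H^{1/2}\subset L^3,\qquad \dot H^1\subset L^6,\qquad
L^{3/2}\subset\dot H^{-1/2},
\]
and the inequality $\|Z\|_1^2\le\|Z\|_{1/2}\|Z\|_{3/2}$. They give
\begin{gather}
\|Z\|_{L^4(0,T;\dot H^1)}\le\|Z\|_{E_T},\qquad
\|Z\|_{L^\infty L^3}+\|Z\|_*\le C\|Z\|_E, \label{emb}\\
\|Y\cdot\nabla Z\|_{-1/2}\le C\|Y\cdot\nabla Z\|_{L^{3/2}}
\le C\|Y\|_1\|Z\|_1 . \label{prod}
\end{gather}

\begin{lemma}\label{energy}
Let $0<T\le\infty$, and let $Z_0\in\dot H^{1/2}$ and
$F\in L^2(0,T;\dot H^{-1/2})$ be divergence-free. The problem
$\partial_tZ+L_\e Z=F$, $Z(0)=Z_0$ has a unique solution $Z\in E_T$, and $Z$ is
divergence-free. If $a,g\ge0$ and $\|F(t)\|_{-1/2}\le a(t)\|Z(t)\|_1+g(t)$ for
almost every $t$, then
\begin{equation}\label{gron}
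\|Z\|_{E_T}\le C\big(\|Z_0\|_{1/2}+\|g\|_{L^2(0,T)}\big)
\exp\Big(C\int_0^Ta^4\,dt\Big).
\end{equation}
In particular,
$\|Z\|_{E_T}\le C\big(\|Z_0\|_{1/2}+\|F\|_{L^2(0,T;\dot H^{-1/2})}\big)$,
uniformly in $\e$ and $T$.
\end{lemma}

\begin{proof}
At each frequency $\xi\neq0$ the problem is a linear ODE which preserves the
divergence constraint. Since $\cA$ is skew-symmetric and $\PP Z=Z$, the term
$\e^{-1}\PP\cA Z$ does not contribute to $\partial_t|\hat Z|^2$. Hence
\begin{equation}\label{ode}
\partial_t|\hat Z|^2+2\mu|\xi|^2|\hat Z|^2\le2|\hat F||\hat Z|
\le\mu|\xi|^2|\hat Z|^2+\mu^{-1}|\xi|^{-2}|\hat F|^2 .
\end{equation}
Multiply by $|\xi|$ and integrate. We get $Z\in E_T$, with continuity in time by
dominated convergence, and
\begin{align*}
\frac{d}{dt}\|Z\|_{1/2}^2+\mu\|Z\|_{3/2}^2\le\mu^{-1}\|F\|_{-1/2}^2
&\le 2\mu^{-1}\big(a^2\|Z\|_{1/2}\|Z\|_{3/2}+g^2\big)\\
&\le\frac\mu2\|Z\|_{3/2}^2+Ca^4\|Z\|_{1/2}^2+Cg^2 .
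\end{align*}
Gronwall's inequality gives \eqref{gron}. The last assertion is the case $a=0$.
\end{proof}

On the range of $\PP_0$ we have $L_\e=-\nu\Delta$. So \eqref{B} and \eqref{V} both
have the form
\begin{equation}\label{gen}
\partial_tU+L_\e U=-\Pi(U\cdot\nabla U),\qquad U(0)\in\Pi\dot H^{1/2},\qquad
\Pi\in\{\PP,\PP_0\}.
\end{equation}

\begin{lemma}\label{local}
Problem \eqref{gen} has a unique maximal solution $U=\Pi U$, which lies in $E_T$
for all $T$ less than its lifespan $T^*\in(0,\infty]$. Furthermore:
\begin{enumerate}
\item[(i)] If $\int_0^{T^*}\|U\|_1^4\,dt<\infty$, then $T^*=\infty$ and $U\in E$.
\item[(ii)] Two solutions $U,U'\in E_T$ satisfy
\[
\|U-U'\|_{E_T}\le C\|U(0)-U'(0)\|_{1/2}
\exp\big(C\|U\|_{E_T}^4+C\|U'\|_{E_T}^4\big).
\]
\item[(iii)] If $\|U(0)\|_{1/2}$ is small enough, then $T^*=\infty$ and
$\|U\|_E\le C\|U(0)\|_{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
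Let $X_T=L^4(0,T;\dot H^1)$. Duhamel's formula turns \eqref{gen} into
$U=e^{-tL_\e}U(0)+B(U,U)$. By \eqref{prod} and Lemma \ref{energy}, the bilinear
map $B$ is bounded from $X_T\times X_T$ to $E_T\subset X_T$, uniformly in $T$. The
contraction principle gives a solution as soon as $\|e^{-tL_\e}U(0)\|_{X_T}$ is
small, and its $X_T$ norm is at most twice this quantity. The smallness holds for
small $T$. For small data it holds with $T=\infty$, which gives (iii).

The difference $Z=U-U'$ has force $-\Pi(U\cdot\nabla Z+Z\cdot\nabla U')$. So
\eqref{gron}, with $a=C(\|U\|_1+\|U'\|_1)$ and $g=0$, gives (ii) and uniqueness.

In case (i) the force is in $L^2(0,T^*;\dot H^{-1/2})$, so $U\in E_{T^*}$. If
$T^*$ were finite, we could continue the solution from $U(T^*)$.
\end{proof}

\section{The limit system}

We use two standard facts. First, let $z$ solve $\partial_tz-\nu\Delta z=F$ on a
bounded time interval, with initial value in $L^2$ and $F\in L^2\dot H^{-1}$. Then
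$z\in C_tL^2\cap L^2H^1$ and
\[
\tfrac12\tfrac{d}{dt}\|z\|_{L^2}^2+\nu\|\nabla z\|_{L^2}^2=\langle F,z\rangle .
\]
(Below, $z$ is known beforehand to lie in $C_t\dot H^{1/2}$ or
$C_t\dot H^{-1/2}$, where the heat equation has unique solutions.) Second,
$\int(V\cdot\nabla z)\cdot z\,dx=0$ whenever $z\in H^1$ and $V\in L^3$ is
divergence-free.

\begin{prop}\label{limit}
The solution $V$ of \eqref{V} is global and belongs to $E$.
\end{prop}

\begin{proof}
Let $T^*$ be the lifespan of $V$ and let $\omega=\partial_1V^2-\partial_2V^1$.
Since $\dive_h\bar u^h=0$, we have $\|\nabla_hV\|_{L^2}=\|\omega\|_{L^2}$. Since
$V^3=0$,
\[
\|V\cdot\nabla V\|_{-1/2}\le C\|V\|_{L^6}\|\nabla_hV\|_{L^2}
\le C\|\omega\|_{L^2}\|V\|_1 .
\]
By \eqref{gron} with $a=C\|\omega\|_{L^2}$ and $g=0$, and by Lemma
\ref{local}(i), it suffices to show that $\omega\in L^4(0,T^*;L^2)$. Choose
$t_0\in(0,T^*)$ with $\|V(t_0)\|_{3/2}<\infty$. The interval $(0,t_0)$ is covered
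by \eqref{emb}, so it remains to prove
\begin{equation}\label{goal}
\int_{t_0}^{T^*}\|\omega\|_{L^2}^4\,dt<\infty .
\end{equation}
Below, $T\in(t_0,T^*)$ is arbitrary.

\smallskip
\emph{Step 1: the vorticity is bounded in $L^2$.}
We have
$\bar u^h\cdot\nabla_h\bar u^h=\omega\,(-V^2,V^1)+\frac12\nabla_h|V|^2$, so the
horizontal curl of \eqref{V} is
\[
\partial_t\omega-\nu\Delta\omega=-\dive_h(\omega\,\bar u^h).
\]
The energy identity for this equation gives
\begin{equation}\label{vort}
\|\omega(t)\|_{L^2}\le K:=\|\omega(t_0)\|_{L^2}<\infty
\qquad(t_0\le t<T^*).
\end{equation}
To justify it we must check that $\omega V\in L^2(t_0,T;L^2)$. Apply Lemma
\ref{local}(ii) on $[t_0,T]$ to $V$ and its translate $V(t,x+y)$. At time $t_0$
they differ by at most $|y|\,\|V(t_0)\|_{3/2}$ in $\dot H^{1/2}$. Dividing by
$|y|$ and letting $y\to0$ gives $\nabla V\in L^\infty(t_0,T;\dot H^{1/2})$. Thus
$\omega\in L^\infty(t_0,T;L^3)$. Since $V\in L^4(t_0,T;L^6)$, the check is
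complete.

\smallskip
\emph{Step 2: conclusion when $U_0\in L^2$.}
On $(0,T)$ we have $V\in L^\infty L^3\cap L^4L^6$, so $V\otimes V\in L^2L^2$. The
energy identity for \eqref{V} therefore holds, and it gives
\[
2\nu\int_0^{T^*}\|\omega\|_{L^2}^2\,dt
\le2\nu\int_0^{T^*}\|\nabla V\|_{L^2}^2\,dt\le\|U_0\|_{L^2}^2 .
\]
Together with \eqref{vort}, this proves \eqref{goal}.

\smallskip
\emph{Step 3: infinite energy.}
This step is not needed for the theorem of \cite{S}. We use Calder\'on's splitting
\cite{Ca}, as in \cite{GIP}. Let $Y$ solve the equation in \eqref{V} with the
datum given by $\hat Y(0)=\mathbf 1_{|\xi|\le r}\hat V(0)$. By Lemma
\ref{local}(iii), $Y$ is global for small $r$, and $\|Y\|_E\to0$ as $r\to0$. The
difference $Z=V-Y=\PP_0Z$ has $Z(0)\in L^2$ and solves
\[
\partial_tZ-\nu\Delta Z=-\PP_0(V\cdot\nabla Z+Z\cdot\nabla Y).
\]
As in Step 2, the right side is in $L^2(0,T;\dot H^{-1})$. Hence, for $r$ small
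enough,
\[
\tfrac12\tfrac{d}{dt}\|Z\|_{L^2}^2+\nu\|Z\|_1^2
=\int(Z\cdot\nabla Z)\cdot Y\,dx
\le C\|Y\|_{L^3}\|Z\|_1^2\le\tfrac\nu2\|Z\|_1^2 ,
\]
and so $\int_0^{T^*}\|Z\|_1^2\,dt<\infty$. For $t\ge t_0$ we have
$\|\omega\|_{L^2}\le K$ and $\|\omega\|_{L^2}\le2\max(\|Y\|_1,\|Z\|_1)$.
Therefore $\|\omega\|_{L^2}^4\le16\|Y\|_1^4+4K^2\|Z\|_1^2$, and \eqref{goal}
follows.
\end{proof}

\section{The waves}

Let $\phi(\xi)=|\xi_h|/|\xi|$ and
$\Omega=\{\xi\in\R^3:\xi_h\ne0,\ \xi_3\ne0\}$.

\begin{lemma}\label{disp}
For $b\in C_c^\infty(\Omega)$, the integral
$I(\tau,x)=\int e^{ix\cdot\xi+i\tau\phi(\xi)}b(\xi)\,d\xi$ satisfies
$|I(\tau,x)|\le C_b|\tau|^{-1/2}$ for all $x\in\R^3$ and all real $\tau\ne0$.
\end{lemma}

\begin{proof}
The derivative $\partial_{\xi_3}\phi=-\xi_3|\xi_h|/|\xi|^3$ does not vanish on
$\Omega$. One integration by parts gives
\[
|I|=\frac1{|\tau|}\bigg|\int e^{i\tau\phi}\,
\partial_{\xi_3}\Big(\frac{e^{ix\cdot\xi}\,b}{\partial_{\xi_3}\phi}\Big)d\xi\bigg|
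\le C_b\,\frac{1+|x|}{|\tau|}.
\]
In polar coordinates $\xi=r\theta$, the phase $\phi$ does not depend on $r$. Bound
the radial integral trivially if $|x\cdot\theta|\le1$, and by two integrations by
parts otherwise. This gives
\begin{align*}
|I|&\le\int_{S^2}\Big|\int_0^\infty e^{irx\cdot\theta}b(r\theta)r^2\,dr\Big|\,d\theta
\le C_b\int_{S^2}\frac{d\theta}{1+(x\cdot\theta)^2}\\
&=2\pi C_b\int_{-1}^1\frac{ds}{1+|x|^2s^2}\le\frac{C_b'}{1+|x|}.
\end{align*}
Multiply the two bounds.
\end{proof}

The second bound reflects the classical fact that the group velocity of internal
waves is orthogonal to the wave vector. Zero-homogeneity of such phases has been
exploited before, through polar coordinates or the scaling vector field; see for
example \cite{EW,GHPW}.

We now write $L_\e$ in the Craya--Herring frame
\[
e_0=\frac{(-\xi_2,\xi_1,0,0)}{|\xi_h|},\qquad
e_1=\frac{(-\xi_1\xi_3,-\xi_2\xi_3,|\xi_h|^2,0)}{|\xi|\,|\xi_h|},\qquad
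e_2=(0,0,0,1).
\]
This is an orthonormal basis of the divergence-free vectors at frequency $\xi$. It
is smooth on $\Omega$ and independent of $\e$. The symbol of $\PP_0$ projects onto
$e_0$, and that of $\QQ$ projects onto the plane spanned by $e_1,e_2$. The third
component of $e_1$ is $\phi$, so $\PP\cA e_1=-\phi e_2$ and $\PP\cA e_2=\phi e_1$.
Thus the plane is invariant, and in the basis $(e_1,e_2)$ the symbols are
\begin{equation}\label{symb}
\PP\cA=\phi J,\qquad L_\e=\bar\nu|\xi|^2+N,\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
N=\begin{pmatrix}d&\lambda\\-\lambda&-d\end{pmatrix},
\end{equation}
where $\bar\nu=\frac12(\nu+\nu')$, $d=\frac12(\nu-\nu')|\xi|^2$ and
$\lambda=\phi/\e$.

\begin{prop}\label{waves}
Let $f\in\QQ\dot H^{1/2}$ and $F\in L^2(\R_+;\QQ\dot H^{-1/2})$ be independent of
$\e$. Put
\[
Z^\e(t)=e^{-tL_\e}f,\qquad G^\e(t)=\int_0^te^{-(t-s)L_\e}F(s)\,ds .
\]
Then $\|Z^\e\|_*\to0$ and $\|G^\e\|_E\to0$ as $\e\to0$.
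\end{prop}

\begin{proof}
The statement is linear, so we may allow complex fields. Let $\cT$ be the space of
fields $f=\QQ f$ with $\hat f\in C_c^\infty(\Omega)$. Since $\Omega$ is open and
has full measure, $\cT$ is dense in $\QQ\dot H^{\pm1/2}$. By Lemma \ref{energy},
the maps $f\mapsto Z^\e$ and $F\mapsto G^\e$ are bounded into $E$, uniformly in
$\e$. By \eqref{emb}, density and linearity, we may therefore assume that
$f\in\cT$, and that $F=\chi(t)k$ with $\chi\in C_c^\infty((0,\infty))$ and
$k\in\cT$.

\smallskip
\emph{The free wave.}
On $\supp\hat f$, the function $d$ is bounded and $\phi$ is bounded away from
zero. For small $\e$ put $\sigma=\sqrt{\lambda^2-d^2}$. Uniformly on $\supp\hat f$,
we have $\sigma=\lambda+O(\e)$ and $N/\sigma=J+O(\e)$. Since $N^2=-\sigma^2$, it
follows that for each fixed $t>0$
\[
e^{-tN}=\cos(\sigma t)-\sin(\sigma t)\frac N\sigma
=\cos(\lambda t)-\sin(\lambda t)J+O(\e).
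\]
Consequently,
\[
\widehat{Z^\e}(t)=e^{it\phi/\e}b_++e^{-it\phi/\e}b_-+O(\e)|\hat f|,\qquad
b_\pm=\tfrac12e^{-\bar\nu t|\xi|^2}(1\pm iJ)\hat f .
\]
The amplitudes $b_\pm$ lie in $C_c^\infty(\Omega)$ and do not depend on $\e$. Apply
Lemma \ref{disp}, with $\tau=\pm t/\e$, to the components of $b_\pm$ and
$\xi_jb_\pm$. It shows that $Z^\e(t)$ and $\nabla Z^\e(t)$ tend to $0$ in
$L^\infty$ for each $t>0$.

The first inequality in \eqref{ode} gives
$|\widehat{Z^\e}(t)|\le e^{-\mu t|\xi|^2}|\hat f|\le e^{-ct}|\hat f|$, with
$c=c_f>0$. So the $L^2$ and $L^\infty$ norms of $Z^\e(t)$ and $\nabla Z^\e(t)$ are
at most $C_fe^{-ct}$. By H\"older's inequality,
$\|Z^\e(t)\|_{L^6}+\|\nabla Z^\e(t)\|_{L^3}$ tends to $0$ for each $t>0$ and is at
most $C_fe^{-ct}$. Dominated convergence gives $\|Z^\e\|_*\to0$.

\smallskip
\emph{The forced wave.}
We use the usual first-order corrector of averaging theory (compare \cite{Sch}).
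Define $q\in\cT$ by $\hat q=-\phi^{-1}J\hat k$. By \eqref{symb}, $\PP\cA q=k$.
Hence $G^\e-\e\chi q$ vanishes at $t=0$ and satisfies
\[
(\partial_t+L_\e)(G^\e-\e\chi q)=-\e(\partial_t-\DD)(\chi q).
\]
Lemma \ref{energy} gives $\|G^\e\|_E=O(\e)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Lemma \ref{local} and Proposition \ref{limit}, problem \eqref{V} has a unique
solution $V\in E$. By \eqref{emb} and \eqref{prod}, the force
$F=-\QQ(V\cdot\nabla V)$ lies in $L^2(\R_+;\QQ\dot H^{-1/2})$. Lemma \ref{energy}
gives a unique solution $W^\e\in E$ of \eqref{W}, and
\[
\|V\|_E+\|W^\e\|_E\le M
\]
with $M$ independent of $\e$. Proposition \ref{waves}, with $f=\QQ U_0$, and
\eqref{emb} give
\begin{equation}\label{small}
\|W^\e-e^{-tL_\e}\QQ U_0\|_E\to0,\qquad \|W^\e\|_*\to0 .
\end{equation}

Put $Y^\e=V+W^\e$. Adding \eqref{V} and \eqref{W}, we find
\[
\partial_tY^\e+L_\e Y^\e=-\PP(V\cdot\nabla V),\qquad Y^\e(0)=U_0 .
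\]
Let $T_\e^*$ be the lifespan of $U^\e$. On $[0,T^*_\e)$, the error
$\delta=U^\e-Y^\e$ satisfies $\delta(0)=0$ and
\[
\partial_t\delta+L_\e\delta=-\PP\big(\delta\cdot\nabla\delta
+Y^\e\cdot\nabla\delta+\delta\cdot\nabla Y^\e+R^\e\big),\qquad
R^\e=Y^\e\cdot\nabla W^\e+W^\e\cdot\nabla V .
\]
Let $\eta_\e=\|R^\e\|_{L^2(\R_+;\dot H^{-1/2})}$. By the embedding
$L^{3/2}\subset\dot H^{-1/2}$, H\"older's inequality, \eqref{emb} and
\eqref{small},
\[
\eta_\e\le C\|Y^\e\|_{L^\infty L^3}\|\nabla W^\e\|_{L^2L^3}
+C\|W^\e\|_{L^4L^6}\|\nabla V\|_{L^4L^2}\le CM\|W^\e\|_*\to0 .
\]

For $T<T_\e^*$ let $m(T)=\|\delta\|_{L^4(0,T;\dot H^1)}$. By \eqref{prod}, we may
apply \eqref{gron} with $a=C(\|Y^\e\|_1+\|\delta\|_1)$ and $g=\|R^\e\|_{-1/2}$.
This gives
\begin{equation}\label{boot}
m(T)\le\|\delta\|_{E_T}\le C\eta_\e\exp\big(C(M^4+m(T)^4)\big).
\end{equation}
Choose $\e_0$ so that $C\eta_\e e^{C(M^4+1)}<1$ for all $\e<\e_0$. For such $\e$,
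\eqref{boot} shows that $m$ never takes the value $1$. Since $m$ is continuous and
$m(0)=0$, we have $m<1$ on $[0,T_\e^*)$. Hence
$U^\e=Y^\e+\delta\in L^4(0,T_\e^*;\dot H^1)$, and Lemma \ref{local}(i) gives
$T_\e^*=\infty$ and $U^\e\in E$. Letting $T\to\infty$ in \eqref{boot}, we obtain
\[
\|U^\e-V-W^\e\|_E\le C\eta_\e e^{C(M^4+1)}\to0 .
\]
This is \eqref{conv}. Together with \eqref{small} and \eqref{emb}, it gives
\eqref{conv2}. \qed

\begin{thebibliography}{99}

\bibitem{Ca} C.~P. Calder\'on, \emph{Existence of weak solutions for the
Navier--Stokes equations with initial data in $L^p$}, Trans. Amer. Math. Soc.
\textbf{318} (1990), 179--200.

\bibitem{C0} F. Charve, \emph{Global well-posedness and asymptotics for a
geophysical fluid system}, Comm. Partial Differential Equations \textbf{29}
(2004), 1919--1940.

\bibitem{C1} F. Charve, \emph{Hidden asymptotics for the weak solutions of the
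strongly stratified Boussinesq system without rotation}, arXiv:2311.11731.

\bibitem{C2} F. Charve, \emph{New asymptotics for strong solutions of the strongly
stratified Boussinesq system without rotation and for large ill-prepared initial
data}, arXiv:2402.11967.

\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier,
\emph{Mathematical Geophysics}, Oxford University Press, 2006.

\bibitem{EW} T.~M. Elgindi and K. Widmayer, \emph{Sharp decay estimates for an
anisotropic linear semigroup and applications to the surface quasi-geostrophic and
inviscid Boussinesq systems}, SIAM J. Math. Anal. \textbf{47} (2015), 4672--4684.

\bibitem{FK} H. Fujita and T. Kato, \emph{On the Navier--Stokes initial value
problem. I}, Arch. Rational Mech. Anal. \textbf{16} (1964), 269--315.

\bibitem{GIP} I. Gallagher, D. Iftimie and F. Planchon, \emph{Asymptotics and
stability for global solutions to the Navier--Stokes equations}, Ann. Inst. Fourier
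\textbf{53} (2003), 1387--1424.

\bibitem{GHPW} Y. Guo, C. Huang, B. Pausader and K. Widmayer, \emph{On the
stabilizing effect of rotation in the 3d Euler equations}, Comm. Pure Appl. Math.
\textbf{76} (2023).

\bibitem{LT} S. Lee and R. Takada, \emph{Dispersive estimates for the stably
stratified Boussinesq equations}, Indiana Univ. Math. J. \textbf{66} (2017),
2037--2070.

\bibitem{Sch} S. Schochet, \emph{Fast singular limits of hyperbolic PDEs},
J. Differential Equations \textbf{114} (1994), 476--512.

\bibitem{S} S. Scrobogna, \emph{Global existence and convergence of
nondimensionalized incompressible Navier--Stokes equations in low Froude number
regime}, arXiv preprint, February 2017.

\bibitem{T} R. Takada, \emph{Strongly stratified limit for the 3D inviscid
Boussinesq equations}, Arch. Ration. Mech. Anal. \textbf{232} (2019), 1475--1503.

\bibitem{Wi} K. Widmayer, \emph{Convergence to stratified flow for an inviscid 3D
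Boussinesq system}, arXiv:1509.09216.

\end{thebibliography}

\end{document}
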